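\documentclass[11pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator*{\lcm}{lcm}

\title[The Tensor Property by Separation of Variables]{The Tensor Property of Bernstein-Sato Polynomials by Separation of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shi--Zuo and Lee showed that the Bernstein-Sato polynomial is multiplicative on tensor products of effective divisors, which settled questions of Budur and Popa. We give a short proof of this theorem on arbitrary nonsingular complex varieties. It consists of writing the functional equation with as few products as possible and running the Euclidean algorithm in $\C[s]$.
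\end{abstract}

\maketitle
\tableofcontents

\subsection*{Convention}
Varieties are integral and defined over $\C$, and points are closed points. A function with values in $\C[s]$ is called \emph{constant} if it takes the same polynomial in $s$ as its value at every point.

\section{Introduction}\label{sec:intro}

Let $f$ be a non-zero regular function on a nonsingular variety $X$, and write $\mathscr D_X$ for the sheaf of differential operators. The polynomials $b(s)$ that satisfy
\[
b(s)\cdot f^s\in \mathscr D_X[s]\cdot f^{s+1}
\]
form a non-zero ideal of $\C[s]$, see \cite{Ber71,Pop18}. Its monic generator is the Bernstein-Sato polynomial $b_f(s)$. For an effective Cartier divisor $D$ with local equations $f_i$ on a finite affine open covering of $X$, one puts $b_D(s):=\lcm_i b_{f_i}(s)$.

Budur asked how this invariant behaves under products in separate variables, and Popa suggested the precise formula.

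\begin{problem}[{\cite[2.11]{Bud12}, \cite[page 33]{Pop18}}]\label{problem}
Let $f\in\C[x_1,\dots,x_n]$ and $g\in\C[y_1,\dots,y_m]$ be non-zero. Is $b_{f\cdot g}(s)$ equal to $b_f(s)\cdot b_g(s)$?
\end{problem}

Multiplying the two functional equations shows that $b_{f\cdot g}(s)$ divides $b_f(s)\cdot b_g(s)$, so the issue is the opposite divisibility. It was established independently by Shi and Zuo \cite{SZ24} and by Lee \cite{Lee24}. Both proofs study tensor products of $\C[s]$-modules. Shi and Zuo filter by the order of operators, prove a formula for intersections of tensor products of free modules, and compare coefficients in the associated graded ring of a regular local ring. Lee uses flatness and a colimit to reduce to finitely generated modules, puts the inclusions in Smith normal form, and compares the exponents of each prime in the resulting formulas. Xu and Zuo \cite{XZ26} have since extended the identity to ideals. Their Proposition 3.5 adapts the argument of \cite{SZ24}, and their Section 5 gives an alternative based on \cite{Mus22}.

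The purpose of this paper is to give a simpler proof of the general theorem.

\begin{theorem}[{\cite[Theorem 1.3]{SZ24}, cf. \cite[Theorem 1.1]{Lee24}}]\label{main}
For $k=1,2$, let $D_k$ be an effective Cartier divisor on a nonsingular variety $X_k$. Write $D_1\otimes D_2$ for the divisor on $X_1\times X_2$ with local equations $f(x)g(y)$, where $f$ and $g$ are local equations of $D_1$ and $D_2$. Then
\[
b_{D_1\otimes D_2}(s)=b_{D_1}(s)\cdot b_{D_2}(s).
\]
\end{theorem}

Problem \ref{problem} is the case of two affine spaces. The idea of the proof is as follows. After division by $(fg)^s$, a functional equation for $fg$ reads
\[
b_{f\cdot g}(s)=\sum_{i=1}^r \frac{P_i\cdot f^{s+1}}{f^s}\cdot\frac{Q_i\cdot g^{s+1}}{g^s},
\]
with operators $P_i$ in $x$ and $Q_i$ in $y$. Take $r$ as small as possible. If some factor took different values at two points, the Euclidean algorithm would remove a term. So every factor is a polynomial in $s$ alone, and every term is then divisible by $b_f(s)\cdot b_g(s)$ by definition. The argument needs no filtration, flatness, structure theory of modules, or local algebra.

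Section \ref{sec:prelim} rewrites the definition of $b_f(s)$ in terms of functions with values in $\C[s]$. Section \ref{sec:tensor} contains the proof.

\begin{remark}
The reformulation in Section \ref{sec:prelim} and the passage from functions to divisors are, up to notation, those of \cite{SZ24,Lee24}. Evaluation at a point where $f\neq0$ also occurs in \cite[Section 2]{Lee24}, where it verifies a flatness hypothesis. Choosing a shortest expression of a tensor is a classical device of linear algebra. What we add is the observation that, for the functional equation, this choice already separates the variables.
\end{remark}

\section{Preliminaries on the functional equation}\label{sec:prelim}

\subsection{Basics}

Let $X=\Spec A$ be a nonsingular affine variety and let $f\in A$ be non-zero. The ring $D(A):=\Gamma(X,\mathscr D_X)$ is generated by $A$ and $\Der_\C(A)$. The ring $D(A)[s]$ acts on $A_f[s]\cdot f^s$, the free $A_f[s]$-module on the symbol $f^s$: the elements of $A[s]$ act by multiplication, and a derivation $\delta$ acts by
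\begin{equation}\label{action}
\delta\cdot(uf^s)=\Big(\delta(u)+su\,\frac{\delta(f)}{f}\Big)f^s,\qquad u\in A_f[s].
\end{equation}
As usual, $f^{s+1}$ means $f\cdot f^s$.

\subsection{Characterization via constant functions}\label{sec:char}

Let $X_f$ be the set of points of $X$ where $f\neq 0$. A regular function on a variety is determined by its values, so we may regard the elements of $A_f[s]$ as functions $X_f\to\C[s]$. The constant ones are exactly the elements of $\C[s]$. Consider the $\C[s]$-module
\[
M_f:=\{u\in A_f[s]\mid uf^s\in D(A)[s]\cdot f^{s+1}\}.
\]
The definition of the Bernstein-Sato polynomial says that
\begin{equation}\label{constants}
M_f\cap\C[s]=b_f(s)\cdot\C[s].
\end{equation}

\begin{remark}\label{welldefined}
For completeness, we recall why $b_D(s)$ does not depend on the covering or on the local equations. The map $P\mapsto (P\cdot f^{s+1})/f^s$ is a morphism of quasi-coherent $\mathcal O_X$-modules $\mathscr D_X[s]\to\mathcal O_X[1/f][s]$. Hence membership in $M_f$ can be tested on any affine open covering. Moreover, $M_f$ is the smallest $A[s]$-submodule of $A_f[s]$ that contains $f$ and is stable under the maps $u\mapsto\delta(u)+su\,\delta(f)/f$. Multiplying $f$ by a unit $e\in A$ only adds to each of these maps the multiplication by $s\,\delta(e)/e\in A[s]$, so $M_{ef}=M_f$.
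\end{remark}

\section{The tensor property}\label{sec:tensor}

\subsection{Motivation}

If a single product $u(x)v(y)$ is a non-zero constant, then $u$ and $v$ are constant. In a sum of products, however, the dependence on $x$ and $y$ can cancel. For $f=x$ and $g=y$, for example,
\[
(s+1)^2=(s+1+x)\cdot(s+1)+(-x)\cdot(s+1),
\]
where the first factors lie in $M_f$ and the second factors in $M_g$. This expression can plainly be shortened. We will see that the same is true whenever a non-constant factor occurs.

\subsection{Proof of the product formula}

We begin with a lemma about functions on arbitrary sets.

\begin{lemma}[Separation of variables]\label{separation}
Let $U$ and $V$ be non-empty sets. Let $M$ and $N$ be $\C[s]$-modules of functions $U\to\C[s]$ and $V\to\C[s]$ respectively, with pointwise operations. Suppose that $c\in\C[s]$ has an expression
\begin{equation}\label{expression}
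c=\sum_{i=1}^r u_i(x)\,v_i(y)\quad\text{for all }(x,y)\in U\times V,
\end{equation}
with $u_i\in M$ and $v_i\in N$. If $r\geq0$ is minimal among all such expressions of $c$, then all the $u_i$ and $v_i$ are constant.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat the $u_i$. Suppose there are $p,p'\in U$ for which the polynomials
\[
d_i:=u_i(p)-u_i(p')\in\C[s]
\]
are not all zero. For $i\neq j$ and $q\in\C[s]$, the identity
\[
u_iv_i+u_jv_j=(u_i-qu_j)\,v_i+u_j\,(v_j+qv_i)
\]
gives another expression \eqref{expression} with $r$ terms, in which $d_i$ is replaced by $d_i-qd_j$ and the other differences are unchanged. We can therefore run the Euclidean algorithm on $d_1,\dots,d_r$, and assume that exactly one of them, say $d_1$, is non-zero. Subtracting \eqref{expression} at $(p',y)$ from \eqref{expression} at $(p,y)$ now gives $d_1v_1(y)=0$ for all $y\in V$. Hence $v_1=0$, which contradicts the minimality of $r$.
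\end{proof}

We apply this first in the affine case.

\begin{theorem}\label{affine}
Let $X=\Spec A$ and $Y=\Spec B$ be nonsingular affine varieties, and let $f\in A$ and $g\in B$ be non-zero. Then the function $f\cdot g$ on $X\times Y$ satisfies
\[
b_{f\cdot g}(s)=b_f(s)\cdot b_g(s).
\]
\end{theorem}

\begin{proof}
The functions and vector fields on $X\times Y$ are generated by those of the two factors, and operators from different factors commute. So $D(A\otimes_\C B)[s]$ consists of the finite sums of products $PQ$ with $P\in D(A)[s]$ and $Q\in D(B)[s]$. A vector field on one factor kills the functions on the other. Hence, by \eqref{action}, if $P\cdot f^{s+1}=uf^s$ and $Q\cdot g^{s+1}=vg^s$, then $PQ\cdot(fg)^{s+1}=uv\,(fg)^s$. It follows that $M_{f\cdot g}$ consists of the finite sums
\[
\sum_i u_i(x)\,v_i(y),\qquad u_i\in M_f,\quad v_i\in M_g,
\]
viewed as functions on $X_f\times Y_g$.

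In particular $b_f(s)\cdot b_g(s)\in M_{f\cdot g}$, so $b_{f\cdot g}(s)$ divides $b_f(s)\cdot b_g(s)$.

Conversely, write $b_{f\cdot g}(s)\in M_{f\cdot g}$ as such a sum with the fewest terms. By Lemma \ref{separation}, all the $u_i$ and $v_i$ are constant. By \eqref{constants}, $b_f(s)$ divides each $u_i$ and $b_g(s)$ divides each $v_i$. Thus $b_f(s)\cdot b_g(s)$ divides $\sum_i u_iv_i=b_{f\cdot g}(s)$. Both polynomials are monic, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take finite affine open coverings $\{U_i\}$ of $X_1$ and $\{V_j\}$ of $X_2$ on which $D_1$ and $D_2$ have equations $f_i$ and $g_j$. The affine open sets $U_i\times V_j$ cover $X_1\times X_2$, so Theorem \ref{affine} gives
\[
b_{D_1\otimes D_2}(s)=\lcm_{i,j}\big(b_{f_i}(s)\cdot b_{g_j}(s)\big)
=\Big(\lcm_i b_{f_i}(s)\Big)\cdot\Big(\lcm_j b_{g_j}(s)\Big)
=b_{D_1}(s)\cdot b_{D_2}(s).
\]
The middle equality is $\max_{i,j}(m_i+n_j)=\max_i m_i+\max_j n_j$, applied to the multiplicities of each root.
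\end{proof}

\begin{remark}
Lemma \ref{separation} depends on there being only one parameter $s$. Over $R=\C[s,t]$, take $M=R\cdot(1+sx)+R\cdot tx$, a module of functions of $x\in\C$, and $N=(s,t)$, a module of constant functions. Then $M\cap R=(t)$. The constant $t=(1+sx)\cdot t-tx\cdot s$ is a sum of products of elements of $M$ and $N$, but it does not lie in $(M\cap R)\cdot(N\cap R)=(st,t^2)$.
\end{remark}

\end{document}
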